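\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\gt}{\mathfrak t}
\newcommand{\alc}{\mathfrak a}
\newcommand{\M}{\mathcal M}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\RR}{\mathrm{Res}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\JK}{JK}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
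\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Residue forms and Verlinde formulas]{Residue forms and the Verlinde
formulas for all simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected group of rank $r$ with dual Coxeter
number $h$, and let $V^G_k(g)$ be its Verlinde sum \cite{Ver} of genus
$g\ge2$ and level $k-h$. Szenes \cite[\S3]{Sz95} discovered that for
$G=\SL_n$ this sum collapses to one iterated residue:
\begin{equation}\label{sln}
V_k^{\SL_n}(g)=(-1)^r(nk^r)^{g-1}\Res_{x_r=0}\cdots\Res_{x_1=0}\Omega_{k,g},
\qquad
\Omega_{k,g}=\frac{\prod_{i=1}^r\pi k\cot(\pi kx_i)}
{\prod_{\al>0}(2\sin\pi\al(x))^{2g-2}} .
\end{equation}
Here the $x_i$ are the simple coroots; the proof is given there for $n\le3$.
He also conjectured \cite[\S4]{Sz95} that for every $G$ a single residue
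form computes the intersection numbers $\int e^\omega P$ on the moduli space
of $G$-bundles.

For $\SL_n$, versions of \eqref{sln} with exponential kernels appear in
\cite{Sz98,JK98,ST}. For general $G$ one has the formulas of
\cite{Sz98,BV00,Sz03}, which hold for any rational arrangement of
hyperplanes; see also \cite{BBV,LM}. They are sums over a diagonal basis of
the arrangement, with a different integrand in each term. For $\Sp_{2n}$
there are $(2n-1)!!$ terms at the origin alone. In the introduction to
\cite{Sz03}, Szenes remarks that outside type $\ty A$ ``a similarly symmetric
formula does not seem to exist''.

We determine how much of \eqref{sln} survives for the other groups.
\begin{itemize}
\item \emph{The integrand always survives.} For every $G$ there is an
explicit rational combination $\RR_G$ of iterated residues, independent of
$k$ and $g$, such that
\begin{equation}\label{main}
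V_k^G(g)=(-1)^r\bigl([\La^*:\La]\,k^r\bigr)^{g-1}\,\RR_G\,\Omega_{k,g},
\end{equation}
where $\La\subset\La^*$ are the coroot and weight lattices. The same
functional handles arbitrary insertions in any genus
(Theorem~\ref{thm:main}), and its component at the origin evaluates Witten's
series (Theorem~\ref{thm:zeta}).
\item \emph{Polynomiality in $k$ survives exactly in types $\ty A$ and
$\ty C$.} We find all the periodic terms that occur, with their degrees
(Theorem~\ref{thm:period}).
\item \emph{A single residue form exists exactly in types $\ty A$ and
$\ty G_2$} (Theorem~\ref{thm:form}). This decides the conjecture of
\cite{Sz95} for each group, when the intersection numbers are taken to be
Witten's series and the form depends on the genus as it does for $\SL_n$
(Definition~\ref{def:form}).
\item \emph{A single iterated residue suffices exactly in type $\ty A$.} The
least possible number is the partition number $p(n)$ for $\Sp_{2n}$ and
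$\Spin_{2n+1}$, and $p(n)-p(n-1)$ for $\Spin_{2n}$
(Theorem~\ref{thm:count}).
\end{itemize}

Products of cotangents do not satisfy the Orlik--Solomon relations on which
the formulas of \cite{Sz98,Sz03} rest, and we do not use those formulas. Our
proof of \eqref{main} moves contours inside an alcove. The tools are
collected in \S\ref{tools} and the formula is proved in \S\ref{resi}.
Witten's series and the dependence on $k$ are treated in \S\ref{zeta}, and
the optimality statements in \S\ref{forms}.

\section{Residues and cones}\label{tools}

\begin{notation}
Let $\gt$ be the real Cartan subalgebra, identified with its dual so that
long roots have square length $2$. Let $\De$ be the root system, $W$ the Weyl
group, $\al_1,\dots,\al_r$ the simple roots, $\omega_i$ the fundamental
weights and $\rho$ their sum. The functions $x_i=\al_i^\vee(x)$ are
coordinates on $\gt$; volumes and determinants refer to them. Put
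\[
e_\mu=e^{2\pi\ii\mu},\qquad D=\prod_{\al>0}2\sin\pi\al,\qquad
\delta=\prod_{\al>0}\al .
\]
Write the highest root as $\theta=\sum m_i\al_i^\vee$, and set
$\al_0=-\theta$, $m_0=1$, so that $h=m_0+\dots+m_r$. The hyperplanes
$\al\in\Z$ cut $\gt$ into alcoves, which $W\ltimes\La$ permutes simply
transitively. With $\alc=\{x_i>0,\ \theta<1\}$ we have
\[
V_k^G(g)=\bigl([\La^*:\La]\,k^r\bigr)^{g-1}
\sum_{x\in\alc\cap\La^*/k}D(x)^{2-2g}.
\]
The vertices of $\alc$ are $v_0=0$ and $v_j=\omega_j/m_j$. The roots which
are integral at $v_j$ form the root system $\De_j$ of a semisimple algebra
$\mathfrak g_j$, with simple roots $\al_i$, $0\le i\le r$, $i\ne j$. Its
closed dominant chamber $C_j$ is the tangent cone of $\alc$ at $v_j$. Let
$W^j=\{w\in W:w^{-1}C_0\subset C_j\}$. The tangent cone of a polyhedron $Q$
along a face $F$, translated to the origin, is denoted by $T_FQ$.
\end{notation}

\subsection{Residues}
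A \emph{basis} will mean a set $B$ of $r$ independent roots, and we put
$\sigma_B=\prod_{\be\in B}\be^{-1}$. Let $S$ be the span of the $\sigma_B$,
and $\M$ the space of meromorphic germs at $0\in\gt_\C$ with poles on the
root hyperplanes. If $q$ is a product of roots which span $\gt$, then by
partial fractions $1/q$ is a linear combination of products
$\prod_{\be\in B}\be^{-n_\be}$, where $B$ is a basis made of factors of $q$.

A \emph{residue} is a linear functional $R$ on $\M$ which vanishes on
partial derivatives. For holomorphic $u$ we have
\begin{equation}\label{coef}
R\Bigl(u\prod_{\be\in B}\be^{-n_\be}\Bigr)=c\,R(\sigma_B),
\end{equation}
where $c$ is the coefficient of $\sigma_B$ in the Laurent expansion in the
coordinates $B$. So $R$ is determined by its restriction to $S$. We use the
following two families.

The \emph{iterated residue} $\Res_{z_r=0}\cdots\Res_{z_1=0}(\,\cdot\,dx)$ in
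linear coordinates $z_i$ depends, up to sign, only on the flag
$\{z_1=0\}\supset\{z_1=z_2=0\}\supset\cdots$. Its value on $\sigma_B$ is
$\pm1/\det B$ if the elements of $B$, in some order, cut out this flag, and
is $0$ otherwise. Iterated residues span $S^*$, and the dual of a suitable
basis of $S$ formed by elements $(\det B)\sigma_B$ consists of iterated
residues \cite{Sz98,BV99}.

Fix $\eta\in\gt$ lying in no hyperplane spanned by roots, and let $C$ be a
Weyl chamber. The \emph{Jeffrey--Kirwan residue} \cite{JK95,BV99} is the
residue $\JK_{C,\eta}$ whose value on $\sigma_B$, for $B$ positive on $C$,
is $|\det B|^{-1}$ if $\eta$ lies in the cone spanned by $B$, and $0$
otherwise. On germs with poles only along a root subsystem $\De'$ of rank
$r$, it depends only on the chamber of $\De'$ containing $C$. For such germs
we allow $C$ to be a chamber of $\De'$.

\begin{defn}
Choose a Weyl chamber $C_j'\subset C_j$ for each $j$, and put
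\[
\RR_j=\frac1{|W|}\sum_{w\in W}\JK_{C'_j,w\eta},\qquad
\RR_G\,\psi=\sum_{j=0}^r\sum_{w\in W^j}\RR_j\,\psi\bigl(w(v_j+x)\bigr).
\]
\end{defn}

\subsection{The kernel of a cone}
Let $L$ be a lattice in an $r$-dimensional real vector space $V$ with a
Lebesgue measure, and let $\mu\in V^*$ be rational. For a closed rational
polyhedral cone $C$ with nonempty interior and dual cone $C^*$, set
\[
E_C=\frac{(-2\pi\ii)^r}{\operatorname{vol}(V/L)}
\sum_{\nu\in(\mu+L^*)\cap C^*}e_\nu .
\]
This converges when $\im x$ is interior to $C$ and continues
meromorphically. For $\xi\in V$, put $E^\xi_C=E_{C+\R\xi}$ if $\xi\in C$,
and $E_C^\xi=0$ otherwise. Thus $E^0_C=E_C$.

We recall the theorem of Lawrence and Khovanskii--Pukhlikov (see \cite{BP}):
the generating functions of lattice points of rational polyhedra, viewed as
rational functions, satisfy all linear relations among the indicator
functions, if polyhedra containing a line are assigned the value $0$.

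\begin{lem}\label{lem:E}
Let $C=\{\ell_i\ge0,\ i\in J\}$, where the $\ell_i\in L^*$ are primitive and
independent.
\begin{enumerate}
\item $E_C$ is a linear combination of products
$\prod_{i\in J}e_{a_i\ell_i}/(1-e_{\ell_i})$ with $0\le a_i<1$. In
particular it is bounded away from the hyperplanes $\ell_i\in\Z$.
\item The residue of $E_C\,dx$ along $\ell_i=0$ is $E_{C'}\,dx'$, where
$C'=C\cap\ker\ell_i$, the lattice is $L\cap\ker\ell_i$, and $\mu$ is
restricted to $\ker\ell_i$.
\item If rational hyperplanes through $0$ cut $C$ into cones $C_a$, then
$E_C^\xi=\sum_aE^\xi_{C_a}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), sum the geometric series. For (2), restriction to $\ker\ell_i$ maps
the index set of $E_C$ onto that of $E_{C'}$, with fibres of the form
$\nu+\Z_{\ge0}\ell_i$. For (3), it suffices to cut an arbitrary cone $C$
into $C_\pm=C\cap\{\pm\ell\ge0\}$. The indicator functions satisfy
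$[C_+^*]+[C_-^*]=[C^*]+[C^*+\R\ell]$, which gives the case $\xi=0$. Now let
$\xi\in C$. If $\ell(\xi)=0$, apply this case to $C+\R\xi$. If, say,
$\ell(\xi)>0$, then $\xi\notin C_-$ and $C_++\R\xi=C+\R\xi$.
\end{proof}

\section{Residue formulas}\label{resi}

For $\SL_2$ the alcove is an interval, and the Verlinde sum is the integral
of $\Omega_{k,g}$ along two vertical lines just inside its ends. By
reflection symmetry, each line contributes half of the residue at the nearby
vertex. We shall do the same in any rank.

Call $\phi$ \emph{admissible} if, for some $N\ge1$, the function $D^N\phi$
is a linear combination of $e_\la$ with $\la\in\La^*$ in the interior of the
convex hull of $W\cdot N\rho$. Such a $\phi$ is $\La$-periodic and, away from
its poles, decays exponentially in $\im x$. The functions $D^{-N}$, $N\ge1$,
are admissible. For $\mu=\sum\mu_i\al_i^\vee\in\La^*$ put
\[
K^\mu(x)=\prod_{i=1}^rk\,\kappa_{\mu_i/k}(kx_i),\qquad
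\kappa_a(z)=\begin{cases}\pi\cot\pi z,&a\in\Z,\\[2pt]
\dfrac{2\pi\ii\,e^{2\pi\ii\{a\}z}}{e^{2\pi\ii z}-1},&a\notin\Z,\end{cases}
\]
where $\{a\}$ is the fractional part.

\begin{thm}\label{thm:main}
Let $k\ge1$, let $\phi$ be admissible, and let
$\chi=\sum_{\mu\in\La^*}c_\mu e_\mu$ be any finite sum. Suppose that $\phi$
and $\chi$ are both $W$-invariant or both anti-invariant. Then
\[
\sum_{x\in\alc\cap\La^*/k}\chi(x)\phi(x)
=(-1)^r\,\RR_G\Bigl(\phi\sum_\mu c_\mu K^\mu\Bigr).
\]
\end{thm}

Formula \eqref{main} is the case $\chi=1$, $\phi=D^{2-2g}$. Taking
$\phi=D^{-2-2g}$ and $\chi$ equal to $D^4$ times a product of characters, one
obtains the Verlinde sums with arbitrary insertions for all $g\ge0$.

The proof uses the vertical integrals
\[
I_p(\psi)=(2\pi)^{-r}\int_V\psi(p+\ii y)\,dy,\qquad p\in V .
\]
For decaying $\psi$ they do not change as $p$ moves, as long as the contour
meets no pole. The first lemma is a contour integral version of the
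Brianchon--Gram relation.

\begin{lem}\label{lem:simplex}
Let $Q=\{\ell_i\ge b_i,\ 0\le i\le r\}$ be a simplex, with $\ell_i\in L^*$
primitive and $b_i\notin\Z$. Let $\phi$ be holomorphic and exponentially
decaying on the tube over a neighborhood of $Q$. Choose a point $p_F$ in each
nonempty face $F$, including $Q$. Then
\begin{equation}\label{simplex}
\sum_{x\in Q\cap L}e_\mu(x)\phi(x)
=(-1)^r\sum_F(-1)^{\dim F}I_{p_F}(\phi\,E_{T_FQ}).
\end{equation}
\end{lem}

\begin{proof}
Call the right side $\Psi(Q)$; by Lemma~\ref{lem:E}(1) it does not depend on
the $p_F$. We use induction on $r$, the case $r=0$ being trivial. Let $v$ be
the vertex opposite the facet $\ell_0=b_0$. A small change of $b_1$ affects
neither side, so we may assume $\ell_0(v)\notin\Z$.

Increase $b_0$ towards $\ell_0(v)$. Both sides change only when $b_0$ crosses
an integer $n$. The left side then loses the sum over
$Q'=Q\cap\{\ell_0=n\}$. On the right, the contours belonging to faces of the
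moving facet cross the simple pole $\ell_0=n$. Put the origin at a lattice
point $x_0$ of this hyperplane; this multiplies $e_\mu$ and all the kernels
by $e_\mu(x_0)$. By Lemma~\ref{lem:E}(2), the right side loses $\Psi(Q')$.
The affine spans of the facets of $Q'$ contain no lattice points, so the two
losses agree by induction.

When $b_0$ is close to $\ell_0(v)$, the simplex meets none of the hyperplanes
$\ell_i\in\Z$. The left side is then $0$, and all the $p_F$ can be moved to
one point. The cones $(T_FQ)^*$ are spanned by the proper subsets of
$\{\ell_0,\dots,\ell_r\}$, so $\sum_F(-1)^{\dim F}[(T_FQ)^*]=[V^*]$. Hence
$\sum_F(-1)^{\dim F}E_{T_FQ}=0$ and $\Psi(Q)=0$.
\end{proof}

From now on $V=\gt$. The second lemma assembles vertical contours into local
residues. The alternating sum in \eqref{dynkin} below is the Dynkin element
of Aguiar and Mahajan \cite{AM}; compare also Yoshinaga's chamber basis
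\cite{Y}.

\begin{lem}\label{lem:vertex}
Let $\De'$ be a root subsystem of rank $r$ and $v\in\gt$. Suppose that for
some product $q$ of roots in $\De'$, the function $q(x)\phi(v+x)$ is
holomorphic and exponentially decaying on the tube over a neighborhood of
$0$. For each chamber $C$ of $\De'$ let $\eps_C$ be a small vector interior
to $C$. Then for all $\xi$,
\begin{equation}\label{vertex}
\sum_C\JK_{C,\eta}\bigl((\phi E^\xi_C)(v+x)\bigr)
=\sum_C\ \sum_{F\subset C\cap\{\eta\le0\}}(-1)^{\dim F}
I_{v+\eps_C}(\phi\,E^\xi_{T_FC}),
\end{equation}
where $F$ runs over faces of $C$.
\end{lem}

\begin{proof}
For a face $F$ of the arrangement $\De'$, let $FC$ be the chamber entered
from the relative interior of $F$ by a small step in a direction interior to
$C$. By Lemma~\ref{lem:E}(1), the function $\psi(x)=(\phi E_C^\xi)(v+x)$
satisfies the same hypothesis as $\phi(v+x)$. We claim that
\begin{equation}\label{dynkin}
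\JK_{C,\eta}(\psi)=\sum_{F\subset\{\eta\le0\}}(-1)^{\dim F}I_{\eps_{FC}}(\psi),
\end{equation}
the sum being over faces of the arrangement.

By partial fractions we may assume $\psi=u\prod_{\be\in B}\be^{-n_\be}$, with
$u$ holomorphic and decaying and $B\subset\De'$ positive on $C$. Then
$I_{\eps_{FC}}(\psi)$ depends only on the relatively open face $O$ of the
coordinate arrangement $B$ which contains the relative interior of $F$. For a
relatively open face $O$ of either arrangement, the compactly supported Euler
characteristic of $O\cap\{\eta\le0\}$ is $(-1)^{\dim O}$ if
$O\subset\{\eta\le0\}$. Otherwise it is $0$, the set being empty or
homeomorphic to a closed half-space. By additivity of the Euler
characteristic, we may therefore replace $\De'$ by $B$ in \eqref{dynkin}.

Write $\eta=\sum\eta_\be\be$. The sum is now $|\det B|^{-1}$ times a product
over $\be\in B$ of one-variable operations: the integral along a vertical
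line to the right of $0$, minus the integral along one on the side of
$-\eta_\be$. This operation is $\Res_{\be=0}$ if $\eta_\be>0$, and is $0$ if
$\eta_\be<0$. This proves \eqref{dynkin}.

Finally, sum over $C$. For a chamber $C'\supset F$, the chambers $C$ with
$FC=C'$ are those contained in $T_FC'$, and Lemma~\ref{lem:E}(3) gives
\eqref{vertex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L=\La^*/k$, so that the primitive normals of the walls are the
$k\al^\vee$, and fix $\mu\in\La^*$. Shrink each alcove slightly to a simplex
$Q$ which contains the same points of $L$ as the open alcove.

Sum \eqref{vertex} over the vertices $v$ of alcoves modulo $\La$, with $\De'$
the set of roots integral at $v$. A pair $(v,C)$ is an alcove with a marked
vertex, and we may take $v+\eps_C$ to be the corresponding vertex of $Q$. The
condition on $F$ says that $\eta$ attains its maximum on the face at the
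marked vertex. As $\eta$ is not constant on any edge, each face of each
alcove occurs exactly once. Therefore
\begin{equation}\label{global}
\sum_{(v,C)}\JK_{C,\eta}\bigl((\phi E_C^\xi)(v+x)\bigr)
=\sum_Q\sum_F(-1)^{\dim F}I_{p_F}(\phi\,E^\xi_{T_FQ}).
\end{equation}
For $\xi=0$, Lemma~\ref{lem:simplex} shows that this is $(-1)^r$ times the
sum of $e_\mu\phi$ over the points of $L/\La$ where $D\ne0$.

For $\xi\ne0$, every inner sum on the right vanishes. Indeed, index the faces
of $Q=\{\ell_i\ge b_i\}$ by the proper subsets $J\subset\{0,\dots,r\}$ of
facets containing them. Since $Q$ is bounded, there are $s,t$ with
$\ell_s(\xi)>0>\ell_t(\xi)$. The terms with $t\in J$ are zero. The others
cancel in pairs $J$, $J\cup\{s\}$, since the two kernels coincide and the
same point $p_F$ serves for both.

Now choose a point $\xi_F$ in the relative interior of each face $F$ of the
fan of Weyl chambers, and put
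\begin{equation}\label{KC}
K_C^\mu=\sum_F(-\tfrac12)^{\dim F}E_C^{\xi_F}.
\end{equation}
If $F$ is the face $\{x_i=0,\ i\in J\}$ of $C_0$, then
\[
E^{\xi_F}_{C_0}=(-2\pi\ii k)^r\prod_{i\in J}
\frac{e^{2\pi\ii\{\mu_i/k\}kx_i}}{1-e^{2\pi\ii kx_i}}
\]
when $\mu_i/k\in\Z$ for all $i\notin J$, and $E^{\xi_F}_{C_0}=0$ otherwise.
As $\pi\cot\pi z=-2\pi\ii\bigl((1-e^{2\pi\ii z})^{-1}-\frac12\bigr)$, it
follows that $K^\mu_{C_0}=K^\mu$. By Lemma~\ref{lem:E}(3),
\begin{equation}\label{Kj}
K^\mu_{C_j}(x)=\sum_{w\in W^j}K^{w\mu}(wx).
\end{equation}

We have seen that only the term $F=\{0\}$ of \eqref{KC} contributes to
\eqref{global}. Summing over $\mu$, we get
\[
\sum_{(v,C)}\JK_{C,\eta}\Bigl(\sum_\mu c_\mu(\phi K_C^\mu)(v+x)\Bigr)
=(-1)^r|W|\sum_{x\in\alc\cap L}\chi(x)\phi(x).
\]
Average over the $W$-orbit of $\eta$. The summand on the left then becomes
constant on the $W$-orbits of pairs $(v,C)$ modulo $\La$. These orbits are
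free, and are represented by the pairs $(v_j,C_j)$. The theorem now follows
from \eqref{Kj} and the identity $c_{w\mu}\phi(wx)=c_\mu\phi(x)$.
\end{proof}

Let us recover \eqref{sln}. For $\SL_n$ we may take $\eta=\omega_1$. Of its
$n$ conjugates, only $\omega_1$ lies in the cone of the positive roots. Bases
are trees on $\{1,\dots,n\}$, and $\omega_1$ lies in the cone of a tree
exactly when the labels increase away from $1$. These are also the trees
which cut out the flag in \eqref{sln}. Hence
$\RR_0=\frac1n\Res_{x_r=0}\cdots\Res_{x_1=0}$. All $n$ vertices contribute
equally, because they lie in $\La^*$ and each $C_j$ is a Weyl chamber.

For $\Sp_4$, write $x_1=a-b$, $x_2=b$, so that $\alc=\{0<b<a<1\}$. The
vertices $(0,0)$ and $(1,1)$ contribute equally, and \eqref{main} becomes
\[
V_k^{\Sp_4}(g)=\frac{(4k^2)^{g-1}}4\,\Res_{b=0}
\Bigl(3\Res_{a=b}+2\Res_{a=0}+\Res_{a=-b}+2\Res_{a=1}+\Res_{a=1+b}\Bigr)
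\Omega_{k,g}.
\]

\section{Multiple $\zeta$-values and the dependence on the level}\label{zeta}

Up to normalization, Witten's formula \cite{Wi} gives the intersection number
$\int e^\omega P$, for an invariant polynomial $P$, as $Z(P\delta^{2-2g})$,
where
\[
Z(f)=\sum_{\la\in\La^*\cap\operatorname{int}C_0}f(\la).
\]
The moduli spaces are singular in general, and our statements concern the
series.

Let $f$ be a rational function with poles along $\De_j$. Call it
\emph{convergent} if there are a basis $B\subset\De_j$ and $s>1$ such that
$f\prod_{\be\in B}|\be|^s$ is bounded on each region
$\{x\in\gt_\C:|\al(x)|\ge\eps\text{ for all }\al\in\De_j\}$. The bound
$f=O(|x|^{-r-1})$ on these regions is sufficient. At least $r$ positive roots
are nonzero at any nonzero point, so $P\delta^{2-2g}$ is convergent (for
$j=0$) if $\deg P<(2g-3)r$. Put $K=\prod_i\pi\cot\pi x_i$.

\begin{thm}\label{thm:zeta}
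If $f$ is convergent and $W$-invariant, then $Z(f)=(-1)^r\RR_0(fK)$. More
generally, let $f$ be convergent for $\De_j$ and invariant under its Weyl
group, and let $v=kv_j$. Then
\begin{equation}\label{zetaj}
\sum_{y\in(\La^*-v)\cap\operatorname{int}C_j}f(y)
=(-1)^r\,\RR_j\Bigl(f(x)\sum_{w\in W^j}K(w(v+x))\Bigr).
\end{equation}
\end{thm}

\begin{proof}
Take $L=\La^*$, $\mu=0$, $\De'=\De_j$ and $\phi(x)=f(x-v)$.
Lemmas~\ref{lem:simplex} and~\ref{lem:vertex} apply to $\phi\,e^{t(x,x)}$ for
$t>0$, hence to $\phi$ by dominated convergence. The integral of $|f|$ over
$p+\ii\gt$ is $O(\prod_{\be\in B}|\be(p)|^{1-s})$. It therefore tends to $0$
when $p\to\infty$ at a positive distance from the walls of $\De_j$.

Consider a nonzero kernel $E^\xi_{T_FC}$ on the right of \eqref{vertex}. If
$F\ne\{0\}$ or $\xi\ne0$, it is constant along a nonzero vector of $C$.
Moving the contour to infinity in that direction shows that the term
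vanishes. There remain the terms $I_{v+\eps_C}(\phi E_C)$ with $\xi=0$. Apply
\eqref{simplex} to the cone $v+\eps_C+C$ truncated by $\ell_0\ge b_0$, and
let $b_0\to-\infty$ in $\Z+\frac12$. For all faces but the apex we can take
$p_F$ on the receding facet. In the limit, $I_{v+\eps_C}(\phi E_C)$ is
$(-1)^r$ times the sum of $\phi$ over $L\cap(v+\operatorname{int}C)$. Now use
\eqref{KC} and \eqref{Kj}, average over $\eta$, and apply the symmetry as
before.
\end{proof}

It is known that $V_k^G(g)$ is a quasi-polynomial in $k$
\cite{BL,Sz03,LM}. The two theorems above show that none of the possible
periodic terms cancels.

\begin{thm}\label{thm:period}
Fix $g\ge2$. Then $V_k^G(g)=\sum_z z^{k-h}V_z(k)$ for all $k\ge1$, where $z$
runs over the complex numbers with $z^{m_j}=1$ for some $j$. Each $V_z$ is a
polynomial with positive leading coefficient and degree
\[
(g-1)\max\{\dim\mathfrak g_j:\ z^{m_j}=1\}.
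\]
The minimal period is thus $\operatorname{lcm}(m_0,\dots,m_r)$, and
$V^G_k(g)$ is a polynomial in $k$ only in types $\ty A$ and $\ty C$.
\end{thm}

\begin{proof}
Expand $D(v_j+x)^{2-2g}=\sum_df_d(x)$ in homogeneous terms. After rescaling
$x$, the contribution of $v_j$ to $(-1)^r\RR_G\,\Omega_{k,g}$ is the sum over
$d$ of $k^{-d}$ times the right side of \eqref{zetaj} for $f_d$. These
coefficients vanish for $d>0$. They depend only on $k$ modulo $m_j$, since
$m_jv_j\in\La^*$. The lowest term $f_d$ is a positive multiple of
$\prod_{\al\in\De_j^+}\al^{2-2g}$. It is convergent, and contributes to
$V_k^G(g)$ in degree $(g-1)\dim\mathfrak g_j$.

In the coordinates $n_i=\al_i^\vee(y)$, $i\ne j$, the set $\La^*-kv_j$
consists of the integer vectors with $\sum m_in_i\equiv k\pmod{m_j}$. Let
$d(n)$ be the dimension of the irreducible $\mathfrak g_j$-module with
highest weight $(n_i-1)$. By \eqref{zetaj} and Weyl's formula, the leading
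coefficient is a positive constant times
\[
\sum_{z^{m_j}=1}z^{k-h}A_z,\qquad
A_z=\sum_{n_i\ge1}z^{-\sum m_i(n_i-1)}\,d(n)^{2-2g}.
\]
It remains to see that $A_z>0$. This sum is a product over the simple factors
of $\mathfrak g_j$. The character appearing in it is trivial on the roots of
$\mathfrak g_j$, so dual modules give conjugate terms and each factor is
real. The trivial module contributes $1$. Thus it is enough to prove that
$\sum d(n)^{-2}<2$ for a simple algebra, say of rank $s$.

All factors in Weyl's formula are at least $1$. A connected subdiagram $J$
gives the factor $|J|^{-1}\sum_Jn_i\ge\prod_Jn_i^{1/|J|}$, and every node lies
in a connected subdiagram of each size. So $d(n)\ge\prod n_i^{H}$ with
$H=1+\frac12+\dots+\frac1s$. Since $s\,4^{1-H}\le1$,
\[
\sum d(n)^{-2}\le\zeta(2H)^s\le\exp\bigl(s\,4^{1-H}(\zeta(2)-1)\bigr)
\le e^{\zeta(2)-1}<2.\qedhere
\]
\end{proof}

\section{Residue forms}\label{forms}

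We now ask whether $\RR_0$ can be replaced by something simpler if the
product of cotangents is replaced by another kernel. The question reduces to
linear algebra.

\begin{lem}\label{lem:span}
Let $W\subset\Gamma\subset\Aut(\De)$ be a group and $R_1,\dots,R_N$ residues.
\begin{enumerate}
\item If the $\Gamma$-translates of the $R_a$ span $S^*$, there are
$K_a\in\M$ with $Z(f)=\sum_aR_a(fK_a)$ for all convergent $\Gamma$-invariant
$f$.
\item Otherwise, let $K_a$ be any quotients of holomorphic germs by
polynomials. Then there is a convergent $\Gamma$-invariant $f$ with
$Z(f)\ne0$ such that $fK_a\in\M$ and $R_a(fK_a)=0$ for all $a$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), express $\RR_0$ through the translates and use
Theorem~\ref{thm:zeta}.

For (2), let $0\ne\sigma\in S$ be killed by all translates. Choose a
$\Gamma$-invariant polynomial $q\ne0$ with all $qK_a$ holomorphic. Let
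$\partial_0$ be a high power of the product of the derivatives along all
lines of the root arrangement. Then $f_0=\partial_0\sigma$ is a combination
of products $\prod_{\be\in B}\be^{-n_\be}$ with all $n_\be>\deg q+r$. For
every constant coefficient operator $\partial$, the function
\[
f=q\sum_{\gamma\in\Gamma}(\partial f_0)\circ\gamma
\]
is invariant and convergent. Integration by parts and \eqref{coef} give
$R_a(fK_a)=0$. Moreover $|W|\,Z(f)=|\Gamma|\,(\partial\Phi)(0)$, where
\[
\Phi(x)=\sum_{\la\in\La^*,\ \delta(\la)\ne0}q(\la)f_0(\la+x).
\]
This series converges locally uniformly near $0$ and off the hyperplanes
$\al^\vee\in\Z$. So it suffices to show that $\Phi\not\equiv0$.

Choose $\la_0\in\La^*$ with $(q\delta)(\la_0)\ne0$, an iterated residue $R$
with $R(\sigma)\neq0$, and a polynomial $u$ with $(\partial_0u)(0)=1$. Since
$R$ is an integral over a small torus, we may apply it termwise to
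$u(x)\Phi(x-\la_0)$. The terms with $\la\ne\la_0$ give $0$ by \eqref{coef},
because no basis vanishes at $\la-\la_0$. The remaining term gives
$\pm q(\la_0)R(\sigma)\ne0$.
\end{proof}

\subsection{Groups with a residue form}
A residue form in the sense of \cite{Sz95} is a form $u\,dx/(a_1\cdots a_r)$
with a chosen splitting of the denominator. The $a_i$ must have an isolated
common zero at $0$, and the residue is $(2\pi\ii)^{-r}$ times the integral
over $\{|a_i|=\eps\}$ \cite{GH}. Every functional on Taylor polynomials of
bounded degree is given by such a form. For the conjecture to have content,
the dependence on $g$ must therefore be restricted, and we model the
restriction on the case of $\SL_n$.

\begin{defn}\label{def:form}
We say that $G$ \emph{has a residue form} if there is a quotient $K'$ of a
holomorphic germ by a polynomial with the following property. For each
$g\ge2$ the denominator of $K'\delta^{2-2g}$ has a splitting such that the
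residue of $PK'\delta^{2-2g}dx$ equals $Z(P\delta^{2-2g})$ whenever $P$ is
$W$-invariant and $P\delta^{2-2g}$ is convergent.
\end{defn}

\begin{thm}\label{thm:form}
The group $G$ has a residue form if and only if it is of type $\ty A_r$ or
$\ty G_2$.
\end{thm}

\begin{proof}
In a splitting, each root $\al$ divides exactly one $a_i$; call $i=c(\al)$
its color. A set of roots with distinct colors is called \emph{rainbow}.
Since the common zero is isolated,
\begin{equation}\label{rainbow}
\text{every rainbow set is linearly independent.}
\end{equation}
(Colorings with this property are studied in \cite{ABG,BS}.) Integration over
$\{|a_i|=\eps\}$ defines a residue $R_c$ on $\M$. By the transformation law
\cite{GH}, $R_c(\sigma_B)=\pm1/\det B$ if $B$ is rainbow, the sign being
fixed by ordering $B$ by color. Otherwise $R_c(\sigma_B)=0$. So $R_c$
depends only on $c$. A nonzero iterated residue is of the form $\pm R_c$:
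color a root by the first member of the flag on which it vanishes.

Some coloring occurs for infinitely many $g$, and any invariant $f$ equals
$P\delta^{2-2g}$ for all large $g$. By Lemma~\ref{lem:span}, $G$ has a
residue form if and only if the $W$-translates of some $R_c$ span $S^*$. In
that case
\begin{equation}\label{star}
\text{every basis is $W$-conjugate to a rainbow basis.}
\end{equation}
In type $\ty A$ a residue form exists, as $\RR_0$ is a multiple of an
iterated residue. We go through the other types.

\emph{Types $\ty B_2$ and $\ty G_2$.} Number the lines cyclically modulo $4$
or $6$. The space $S^*$ is spanned by their iterated residues $R_l$, with the
single relation $\sum R_l=0$, and $R_c=\sum_{c(l)=1}R_l$. Up to an overall
sign, $W$ acts by $l\mapsto\pm l+2a$. For $\ty B_2$, \eqref{star} applied to
the two orthogonal bases forces $R_c=R_l+R_{l'}$ with $l$ even and $l'$ odd.
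All its translates are killed by the functional $R_l\mapsto(-1)^l$, so they do
not span. For $\ty G_2$ take $R_c=R_0+R_1+R_3$. Differences of translates
give $R_1-R_5$, hence all differences of odd lines, and then all differences
of even lines. Modulo these we have $R_0+2R_1$ and the relation $R_0+R_1=0$.
So the translates span.

In the remaining types we show that \eqref{rainbow} and \eqref{star} are
incompatible. In the classical cases we regard $y_i\pm y_j$ as an edge
joining $i$ and $j$. An \emph{$m$-cycle} is the set
$\{y_1-y_2,\dots,y_{m-1}-y_m,\,y_m+y_1\}$, or $\{y_1\}$ if $m=1$. For a
partition $\tau$ of $n$, let $B_\tau$ be the basis formed by cycles of
lengths $\tau_i$ in disjoint sets of variables.

\emph{Types $\ty B_n$ and $\ty C_n$, $n\ge3$.} These have the same
hyperplanes. By \eqref{star} we may assume $c(y_i)=i$; then
$c(y_i\pm y_j)\in\{i,j\}$. Write $i\to j$ if one of $y_i\pm y_j$ has color
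$j$. There is no directed triangle. For its three roots would be rainbow,
hence independent. Changing the sign in any one of them makes them dependent,
so that change alters its color. Changing all three signs then gives a
dependent rainbow set. But a rainbow conjugate of $B_{(3,1,\dots,1)}$ would
contain a directed triangle.

\emph{Type $\ty F_4$.} The long roots are $\pm y_i\pm y_j$, and the short
ones are $\pm y_i$ and $\frac12\sum\pm y_i$. As above, we may assume
$c(y_i)=i$, and there is no directed triangle. So $\to$ defines a total
preorder whose classes have at most two elements. Some basis of long roots is
rainbow, so each index receives an arrow. Hence the lowest class has two
elements, say $1$ and $2$. Then $c(y_3\pm y_1)=3$ and $c(y_4\pm y_2)=4$, and
every root $\frac12\sum\pm y_i$ has color $3$ or $4$. The colors $1,2$ thus
occur only in a subsystem $\ty B_2$. No two roots in a basis of the subsystem
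$\ty A_2\times\ty A_2$ lie in a $\ty B_2$, contradicting \eqref{star}.

\emph{Type $\ty D_n$, $n\ge4$.} Put $y_{i+n}=-y_i$ and
$\be_i=y_i-y_{i+1}$. By \eqref{star} we may assume $c(\be_i)=i\in\Z/n$. Up to
sign, the roots are the sums $\be_i+\dots+\be_{j}$ over the proper arcs $A$ of
$\Z/n$. By \eqref{rainbow}:
\begin{itemize}
\item[(i)] $c(A)\in A$, and $c(A')=c(A)$ whenever $c(A)\in A'\subset A$;
\item[(ii)] if three arcs partition $\Z/n$, two of their complements have the
same color.
\end{itemize}
(The roots in (ii) are $y_i+y_j$, $y_j+y_l$, $y_i-y_l$.) Let $\varphi(a)$ be
the color of the complement of $a$. We claim that $\varphi$ interchanges two
points. Take any $a$, and put $b=\varphi(a)$, $d=\varphi(b)$. If $d=a$ we are
done. If not, partition $\Z/n$ into an arc containing $a$, an arc containing
$b$, and $\{d\}$. By (i) the complements have colors $b$, $d$, $\varphi(d)$,
so $\varphi(d)=b$ by (ii).

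Let $b,d$ be interchanged. By (i), an arc containing exactly one of them has
that color. An arc containing both has color $b$ or $d$, since any other
point of it lies in a subarc containing exactly one. So the other $n-2$
colors occur only on arcs avoiding $b$ and $d$. These form a subsystem
$\ty A_{s-1}\times\ty A_{t-1}$ with $s+t=n$, $1\le s\le t$. Hence every
rainbow basis contains two disjoint trees with $s$ and $t$ vertices. For the
basis $\{y_1\pm y_2,\,y_1-y_3,\dots,y_1-y_n\}$ this forces $s=1$, and for
$B_{(n-2,2)}$ it forces $s=2$.

\emph{Types $\ty E_6$, $\ty E_7$, $\ty E_8$.} Use the subsystems
$\ty A_5\times\ty A_1$, $\ty A_7$, $\ty A_8$. Write their roots as $y_i-y_j$,
where $0\le i,j\le m$ and $\sum y_i=0$, together with $\pm\be$ for $\ty E_6$.
With $y_U=\sum_{i\in U}y_i$, the remaining roots are, up to sign,
\[
\gamma_U=y_U+\be/2\ \ (|U|=3),\qquad y_U\ \ (|U|=4),\qquad y_U\ \ (|U|=3),
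\]
respectively. We may assume $c(y_i-y_0)=i$, and $c(\be)=6$ for $\ty E_6$. The
colors of the roots $y_i-y_j$ define a tournament without directed triangles.
So after renumbering, $c(y_i-y_j)=\max(i,j)$.

Let $X\subset\{1,\dots,m\}$ have least element $i$. The roots $y_u-y_i$
($u\in X\setminus\{i\}$) and $y_u-y_0$ ($u\notin X\cup\{0\}$), with $\be$ for
$\ty E_6$, form a rainbow set avoiding the color $i$. The root indexed by $U$
lies in their span if $|U\cap X|/|X|=|U|/(m+1)$, and then it cannot have color
$i$. For $i=1,2$ such an $X$ exists for every $U$: take $|U\cap X|=1$, with
$|X|=2$ for $\ty E_6$, $\ty E_7$ and $|X|=3$ for $\ty E_8$. So the colors
$1,2$ occur only in an $\ty A_2$, and no orthogonal basis is rainbow. This
excludes $\ty E_7$ and $\ty E_8$.

For $\ty E_6$, the same argument shows that $c(\gamma_U)=3$ is possible only
for $U=012$ or $345$. These cases are exchanged by $\be\mapsto-\be$, so
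suppose $c(\gamma_{012})=3$. Then $\gamma_{014}=\gamma_{012}+(y_4-y_2)$ has
color $4$, and likewise $\gamma_{025}$ has color $5$. The root
\[
\gamma_{235}=\be-\gamma_{014}=\gamma_{025}+(y_3-y_0)
\]
has its color in both $\{4,6\}$ and $\{3,5\}$, which is absurd. So the colors
$1,2,3$ occur only in an $\ty A_3$. No three roots in a basis of the
subsystem $\ty A_2^3$ lie in an $\ty A_3$, contradicting \eqref{star}.
\end{proof}

\subsection{The number of iterated residues}
Now let $\Gamma=\Aut(\De)$; this is $\pm W$ except in type $\ty D_{2m}$. Let
$\nu(G)$ be the least number of iterated residues $R_a$ for which there are
$K_a\in\M$ with
\[
Z(f)=\sum_aR_a(fK_a)\qquad\text{for all convergent $\Gamma$-invariant }f .
\]
For $k\ge h$, let $\nu_k(G)$ be the least number for which there is a formula
\[
\sum_{x\in\alc\cap\La^*/k}\phi(x)=\sum_a\sum_vR_a\bigl((\phi K_{a,v})(v+x)\bigr)
\qquad\text{for all admissible $\Gamma$-invariant }\phi .
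\]
Here $v$ runs over a finite subset of $\gt$, and $K_{a,v}$ is a germ at $v$
with poles only where $D=0$. Thus parallel flags are counted once.

\begin{thm}\label{thm:count}
Both $\nu(G)$ and $\nu_k(G)$ are equal to
\[
1\ \text{ for }\ty A_n,\qquad p(n)\ \text{ for }\ty B_n,\ty C_n,\qquad
p(n)-p(n-1)\ \text{ for }\ty D_n,\qquad 2\ \text{ for }\ty G_2 .
\]
They are at least $2$ for $\ty F_4$, $\ty E_6$, $\ty E_7$, $\ty E_8$.
\end{thm}

\begin{proof}
If the translates of the $R_a$ span $S^*$, both formulas exist. The first is
Lemma~\ref{lem:span}(1). For the second, express each $\RR_j$ in
Theorem~\ref{thm:main} through the translates, and note that near $v_j$ the
kernel \eqref{Kj} has poles only where $D=0$, by Lemma~\ref{lem:E}(1).

If all translates kill some $\sigma_B$, neither formula exists. For the first
use Lemma~\ref{lem:span}(2). For the second take
\[
\phi=D^{2M}\sum_{\gamma\in\Gamma}\prod_{\be\in\gamma B}(\sin\pi\be)^{-2N},
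\]
with $M$ so large that all $D^{2M}K_{a,v}$ are holomorphic, and $N$ so large
that $\phi$ is admissible. The left side is positive, since
$\rho/k\in\alc$, while the right side vanishes by \eqref{coef}.

The failure of \eqref{star} now settles $\ty F_4$ and $\ty E_r$. For
$\ty G_2$ there are two orbits of flags. A basis of long roots and a basis of
short roots show that both are needed.

In type $\ty B_n$ or $\ty C_n$, an intersection of root hyperplanes is
obtained by setting some coordinates to zero and dividing the others into
blocks, on which they agree up to prescribed signs. Each step of a flag
either \emph{merges} two blocks or \emph{kills} one by setting it to zero.
The sizes of the killed blocks form a partition of $n$, the \emph{shape} of
the flag. A flag cut out by $B_\tau$ has shape $\tau$, because a block is
killed exactly when a cycle is completed. Shapes are preserved by signed
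permutations, so every shape must occur among the $R_a$. For $\ty D_n$ the
same holds for the $p(n)-p(n-1)$ partitions with no part $1$. Triality does
not affect this: in $\ty D_4$, three roots of $B_{(4)}$ span an $\ty A_3$,
while three roots of $B_{(2,2)}$ span an $\ty A_1^3$. This proves the lower
bounds.

For the upper bounds we use the flag relations \cite{SV}: suitably signed,
the iterated residues of all flags which agree except in one given place add
up to zero. (On each $\sigma_B$ either no term is nonzero, or two are, and
they cancel.) For two consecutive steps the relations say the following.
\begin{itemize}
\item[(a)] A merge commutes, up to sign, with a step involving other blocks.
\item[(b)] The three ways of merging three blocks satisfy the Jacobi relation.
\item[(c)] Two kills commute, up to sign, modulo two flags whose shapes have
fewer parts.
\end{itemize}
By (a) we can perform all merges first, one final block after another. By (a)
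and (b), exactly as for Lie monomials, we can reduce to flags which build
each block by adjoining one coordinate at a time. In type $\ty A$, where there
are only merges, this leaves one orbit. In type $\ty B$, (c) and induction on
the number of parts let us kill the blocks in increasing order of size. The
resulting flags of a given shape are conjugate under signed permutations, so
$p(n)$ orbits span.

Finally, restrict these residues to germs with poles along $\ty D_n$. If the
shape has a part $1$, then by (a) the flag may be taken to begin with a
hyperplane $y_i=0$. This is not a pole, so the residue vanishes. The other
$p(n)-p(n-1)$ orbits span.
\end{proof}

\begin{rem}
We have not determined the exact values for $\ty F_4$, $\ty E_6$, $\ty E_7$,
$\ty E_8$. By Lemma~\ref{lem:span}, finding $\nu(G)$ in these cases is a
finite problem: it is the least number of flags generating $S^*$ as a
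$W$-module.
\end{rem}

\end{document}
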